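\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\A{{\mathcal A}}
\def\U{{\mathcal U}}
\def\W{{\mathcal W}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The topology of the criticality set]{On the critical Sobolev equation with variable exponents: the effect of the topology of the criticality set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem for $-\Delta_{p(x)}u=u^{q(x)-1}$ when $q$ reaches the Sobolev exponent $p^*$ on a compact subset $\A$ of the domain, on which $p$ is constant. We prove that the topology of $\A$ forces the existence of a positive solution, whatever the shape and size of the domain. For instance, it suffices that $\A$ be a closed curve. In contrast, there may be no solution when $\A$ is a point. The Palais--Smale condition fails at every level above the first level of concentration. The proof replaces it by a quantization theorem for exact solutions, and then adapts a topological argument of A. Bahri and J.-M. Coron.
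\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the existence of positive solutions to the equation attached to the embedding $W^{1,p(x)}_0(\Omega)\hookrightarrow L^{q(x)}(\Omega)$, namely
\begin{equation}\label{eq}
\begin{cases}
-\Delta_{p(x)}u=u^{q(x)-1},\quad u\ge0 & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega .
\end{cases}
\end{equation}
Here $\Delta_{p(x)}u=\dv(|\nabla u|^{p(x)-2}\nabla u)$, the set $\Omega\subset\R^N$, $N\ge2$, is an arbitrary bounded domain, and solutions are weak solutions in $W^{1,p(x)}_0(\Omega)$. We write $p^*=Np/(N-p)$, and $f^-,f^+$ for the minimum and maximum of $f$ on $\overline\Omega$. Our standing hypotheses are
\begin{equation}\tag{H}\label{H}
\begin{gathered}
p,q\in C^1(\R^N),\qquad 1<p^-\le p^+<N,\qquad p^+<q^-,\qquad q\le p^*\text{ in }\overline\Omega,\\
\A:=\{x\in\overline\Omega\colon q(x)=p^*(x)\}\subset\Omega .
\end{gathered}
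\end{equation}

If the \emph{criticality set} $\A$ is empty, the embedding is compact and the Mountain Pass Theorem solves \eqref{eq}, see \cite{FZ}. Compactness can survive when $\A$ is small and $q$ leaves $p^*$ very abruptly \cite{KS,MOSS}, but for $C^1$ exponents it is lost as soon as $\A\neq\emptyset$.

In that case, and apart from symmetric situations, the existence results known to us work below the first level of concentration. Thus Fern\'andez Bonder, Saintier and Silva \cite{FBSS1} obtain an extremal for the embedding when its best constant is strictly smaller than the localized constants on $\A$, and they verify this when $\Omega\setminus\A$ contains a large ball. See also \cite{AEH,FBSS2,MOSS}. These methods give no information on \eqref{eq} when the strict inequality fails.

For $p\equiv2$ and $q\equiv2^*$ it always fails, and solvability depends on the domain. There is no positive solution if $\Omega$ is starshaped \cite{Poh}, and there is one if $\Omega$ has nontrivial homology mod $2$, by the theorem of Bahri and Coron \cite{BC}. We show that for variable exponents the criticality set takes over this role of the domain.

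We use the following notation.
\begin{itemize}
\item For a constant $1<r<N$, $K_r$ is the best constant in $\|v\|_{L^{r^*}(\R^N)}\le K_r\|\nabla v\|_{L^r(\R^N)}$.

\item For $0\le\eps\le\eps_0:=(q^--p^+)/2$, the energy is
$$
J_\eps(u)=\int_\Omega\frac{|\nabla u|^{p(x)}}{p(x)}-\frac{u_+^{q(x)-\eps}}{q(x)-\eps}\,dx,\qquad J=J_0 .
$$

\item When $p\equiv r$ on $\A$, the first level of concentration is $c_*=\frac1NK_r^{-N}$.

\item An \emph{essential $m$-cycle} in $\A$, $m\ge1$, consists of a finite simplicial complex $V$ of dimension $m$, a class $[V]\in H_m(V;\F)$ and a Lipschitz map $h\colon V\to\A$ such that $h_*[V]\ne0$ in $H_m(O;\F)$ for some open set $O\supset\A$. Here $\F=\Z_2$ if $m$ is even, and $\F$ is any finite prime field if $m$ is odd.
\end{itemize}

Our main result is the following.

\begin{teo}\label{existence}
Assume \eqref{H} and that $p$ takes a constant value $r$ on $\A$. Suppose that $\A$ contains an essential $m$-cycle and that one of the following holds:
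\begin{itemize}
\item[(i)] $m=1$;
\item[(ii)] $p,q\in C^2$ and $\frac1m+\frac{r-1}{N-r}>\frac12$ (which is automatic for $m=2$);
\item[(iii)] $h(V)$ lies in the interior of $\A$.
\end{itemize}
Then \eqref{eq} has a positive solution.
\end{teo}

\begin{cor}\label{coro}
Assume \eqref{H} and that $p$ is constant on $\A$. Then \eqref{eq} has a positive solution in each of the following cases:
\begin{itemize}
\item[(a)] $\A$ is a polyhedron or a compact $C^1$ submanifold with $H_1(\A;\Z)\ne0$, for instance a closed curve;
\item[(b)] $\A$ is a smooth closed two-dimensional surface and $p,q\in C^2$;
\item[(c)] $\A$ is the closure of a smooth open set, and $H_d(\A;\Z)\neq0$ for some $d\ge1$.
\end{itemize}
\end{cor}

No symmetry, lower order term or large parameter is involved, and $\Omega$ may be a ball. To our knowledge the result is new even for $-\Delta u=u^{q(x)-1}$.

The proof depends on our second result, which says that the loss of energy along sequences of solutions is quantized.

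\begin{teo}\label{quantization}
Assume \eqref{H}. Let $\eps_n\to0$, $\eps_n\ge0$, and let $u_n$ be critical points of $J_{\eps_n}$ with bounded energy. Then a subsequence converges weakly to a solution $u$ of \eqref{eq}, possibly zero, and there are $k\ge0$ and points $x_1,\dots,x_k\in\A$, not necessarily distinct, such that
$$
u_n^{q(x)-\eps_n}\rightharpoonup u^{q(x)}+\sum_{i=1}^kK_{p(x_i)}^{-N}\delta_{x_i},\qquad
J_{\eps_n}(u_n)\to J(u)+\frac1N\sum_{i=1}^kK_{p(x_i)}^{-N}.
$$
\end{teo}

Two questions come with these statements.
\begin{enumerate}
\item Does Theorem \ref{quantization} hold for Palais--Smale sequences, as it does for constant exponents \cite{Str,MW}?
\item Can the topological hypothesis in Theorem \ref{existence} be dropped?
\end{enumerate}

Both answers are negative. Concerning (1), we prove that the Palais--Smale condition fails at \emph{every} level $c\ge c_*$. We also give cases of Theorem \ref{existence} where all positive solutions lie above $c_*$. Concerning (2), we prove that the Pohozaev obstruction can persist when $\A$ is a single point and, for constant $p\ge\sqrt N$, when $\A$ is convex. This contradicts an existence statement in \cite{FBSS2}; see Remark \ref{sign}. Other nonexistence results of Pohozaev type can be found in \cite{LG}.

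We do not know whether the restriction on $m$ in (ii) is necessary, nor what happens when $p$ varies along $\A$.

\medskip

The proofs start from a version of the Concentration--Compactness Theorem of \cite{FBS,Fu,FBSS1} for almost critical sequences. In such a sequence a bubble may carry any energy above the minimal one, but the measure $u^{N(q-p)/p}dx$ still counts the bubbles exactly. For exact solutions, a Pohozaev identity averaged over a long neck excludes the heavy bubbles. This gives Theorem \ref{quantization}.

The other ingredient is the scheme of Bahri and Coron \cite{BC}. Certain homology classes made of $k$ bubbles must be nontrivial for all $k$ if there is no solution, while the interaction of the bubbles makes them trivial for large $k$. The induction on $k$ by cap products is their idea. We carry it out for the subcritical functionals $J_\eps$, and since the operator is nonlinear we superpose bubbles by taking their maximum. Conditions (i) and (ii) are analogous to those of Bahri and Brezis \cite{BB} for $-\Delta+a(x)$ on closed manifolds. For constant $p\ne2$ and domains with a small hole, see \cite{MSS}.

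\subsection*{Organization of the paper}
Section 2 states the known results that we use. Section 3 contains the Concentration--Compactness Theorem. In Section 4 we prove Theorems \ref{quantization} and \ref{existence}. Sections 5 and 6 answer questions (1) and (2).

\section{Preliminaries on variable exponent spaces}

We refer to \cite{libro} for the following facts. The norm of $L^{p(x)}(\Omega)$ is
$$
\|f\|_{p(x)}=\inf\Big\{\lambda>0\colon\int_\Omega|f/\lambda|^{p(x)}dx\le1\Big\},
$$
and $\int|f|^{p(x)}$ lies between $\|f\|_{p(x)}^{p^-}$ and $\|f\|_{p(x)}^{p^+}$. H\"older's inequality holds up to a constant. We put $E=W^{1,p(x)}_0(\Omega)$ and $\|u\|=\|\nabla u\|_{p(x)}$, and we extend the elements of $E$ by zero. The space $E$ is reflexive. Since $p$ is Lipschitz on $\overline\Omega$, smooth functions are locally dense in $W^{1,p(x)}$, and
$$
\|u\|_{p^*(x)}\le C\|u\|\qquad\text{for }u\in E .
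$$
From now on we often omit the variable $x$ in the exponents.

The functionals $J_\eps$ are $C^1$ on $E$. Testing with the negative part shows that their critical points are nonnegative. So the critical points of $J$ are the solutions of \eqref{eq}. The nontrivial ones are positive, by the strong maximum principle for $C^1$ exponents \cite{FZZ}.

\begin{lema}\label{geometry}
The following holds uniformly in $\eps\in[0,\eps_0]$.
\begin{itemize}
\item[(a)] For each $b$, the set $\{J_\eps\le b,\ \|J_\eps'\|\le1\}$ is bounded.
\item[(b)] There are $R_0,c_0>0$ such that $J_\eps(u)\ge0$ if $\|u\|\le R_0$, and $J_\eps(u)\ge c_0$ if $\|u\|=R_0$.
\end{itemize}
\end{lema}

\begin{proof}
Put $q_0=q^--\eps_0>p^+$. Part (a) follows from
$$
J_\eps(u)-\frac1{q_0}\langle J'_\eps(u),u\rangle\ge\Big(\frac1{p^+}-\frac1{q_0}\Big)\int|\nabla u|^p .
$$
Part (b) follows from $J_\eps(u)\ge\|u\|^{p^+}/p^+-C\|u\|^{q_0}$ for $\|u\|\le1$.
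\end{proof}

Let $D^{1,r}=\{v\in L^{r^*}(\R^N)\colon\nabla v\in L^r(\R^N)\}$. The next result is due to \cite{CGS,Vet,Sci}; see \cite[Theorem 1.1]{CFR} for the whole range of $r$.

\begin{prop}[Classification]\label{class}
Let $1<r<N$ and let $v\in D^{1,r}$ be a nonnegative nontrivial solution of $-\Delta_rv=v^{r^*-1}$ in $\R^N$. Then $v(y)=\lambda^{(N-r)/r}U(\lambda(y-y_0))$ for some $\lambda>0$ and $y_0\in\R^N$, where
$$
U(y)=C_{N,r}\big(1+|y|^{\frac r{r-1}}\big)^{-\frac{N-r}r}.
$$
Moreover, $\int|\nabla v|^r=\int v^{r^*}=K_r^{-N}$.
\end{prop}

We also need a special case of the interior regularity theorem of \cite{Fan}.

\begin{prop}[Gradient estimate]\label{regularity}
Let $e$ and $a>0$ be Lipschitz functions on $B_1$ with $p^-\le e\le p^+$ and $|\log a|+|\nabla a|+|\nabla e|\le C_0$. Let $w\in W^{1,e(x)}(B_1)$ solve $-\dv(a|\nabla w|^{e-2}\nabla w)=f$, with $|w|\le1$ and $|f|\le1$. Then $w\in C^1(B_1)$ and $|\nabla w(0)|\le C(N,p^-,p^+,C_0)$.
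\end{prop}

\section{A Concentration--Compactness Theorem that counts bubbles}

In this section we assume only \eqref{H}, and $\A$ may be empty.

\begin{teo}\label{CCT}
Let $\eps_n\to0$, $\eps_n\ge0$, and $q_n=q-\eps_n$. Let $u_n\in E$ satisfy $\sup_nJ_{\eps_n}(u_n)<\infty$ and $J'_{\eps_n}(u_n)\to0$. Then a subsequence converges weakly to a solution $u$ of \eqref{eq}, and there are $k\ge0$, points $x_1,\dots,x_k\in\A$ and numbers $\theta_1,\dots,\theta_k\in(0,1]$ such that, with $\nu_i=\theta_i^{1-N/p(x_i)}K_{p(x_i)}^{-N}$,
\begin{align}
\label{nu}(u_n)_+^{q_n}&\rightharpoonup u^q+\sum_i\nu_i\delta_{x_i},\\
\label{count}(u_n)_+^{N(q_n-p)/p}&\rightharpoonup u^{N(q-p)/p}+\sum_iK_{p(x_i)}^{-N}\delta_{x_i}
\end{align}
as measures on $\overline\Omega$, and
\begin{equation}\label{energy}
J_{\eps_n}(u_n)\to J(u)+\frac1N\sum_i\nu_i .
\end{equation}
If $k=0$, then $u_n\to u$ strongly.
\end{teo}

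\begin{remark}\label{PSeps}
The point of \eqref{count} is that the $\theta_i$ do not appear in it. Applying the theorem with $q-\eps$ in place of $q$, we also recover that $J_\eps$ satisfies the Palais--Smale condition for $\eps>0$.
\end{remark}

For $x\in\overline\Omega$ and $t\ge1$, let $\rho(x,t)=t^{-p^*(x)/N}$. This is the width of a bubble of height $t$, in the sense that
$$
t^{p^*(x)}\rho^N=(t/\rho)^{p(x)}\rho^N=1 .
$$
Since $\rho(x,t)\le t^{-1/N}$, every Lipschitz function $f$ on $\overline\Omega$ satisfies, for fixed $R$,
\begin{equation}\label{freeze}
t^{f(y)-f(x)}\to1\quad\text{as }t\to\infty,\text{ uniformly for }|y-x|\le R\rho(x,t).
\end{equation}

For each integer $j\ge0$ we fix, by Besicovitch's theorem, a cover $\mathcal B_j$ of $\overline\Omega$ by balls $B(x,\rho(x,2^j))$, $x\in\overline\Omega$, whose overlap is bounded in terms of $N$. Our first lemma is a local form of Maz'ya's truncation argument \cite{Maz}.

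\begin{lema}\label{boxes}
For $0\le u\in E$ and $B\in\mathcal B_j$, let $\mathsf m(B,j)=|B\cap\{u>2^j\}|/|B|$. Then
$$
\sum_{j\ge0}\sum_{B\in\mathcal B_j}\mathsf m(B,j)^{1-1/N}\le C\int_\Omega|\nabla u|^p+u^{p^*}.
$$
\end{lema}

\begin{proof}
Let $\rho$ be the radius of $B$ and $w=\min\{(2^{1-j}u-1)_+,1\}$. We use the Sobolev inequality in $W^{1,1}(B)$, then $\rho|\nabla w|\le1+(\rho|\nabla w|)^{p}$ on $\{w>0\}$, and finally \eqref{freeze}. This gives
\begin{align*}
\mathsf m(B,j)^{1-1/N}&\le C\rho^{-N}\int_Bw+\rho|\nabla w|\\
&\le C\int_{B\cap\{u>2^{j-1}\}}2^{jp^*}+C\int_{B\cap\{2^{j-1}<u<2^j\}}|\nabla u|^p .
\end{align*}
Now sum over $B$ and $j$.
\end{proof}

The second lemma adapts the argument of Boccardo and Murat \cite{BM} to moving exponents. On each compact set, its data need only be defined for large $n$.

\begin{lema}\label{gradients}
Let $G\subset\R^N$ be open. Suppose that $a_n\to1$ and $e_n\to e$ locally uniformly in $G$, where $p^-\le e_n\le p^+$ and $e$ is Lipschitz. Put $A_n(\xi)=|\xi|^{e_n-2}\xi$. Let $v_n\to v$ in $L^1_{\rm loc}$, with $v\in W^{1,e(x)}_{\rm loc}$, and let $|\nabla v_n|^{e_n}$ and $f_n$ be bounded in $L^1_{\rm loc}$. Assume that
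$$
\int a_nA_n(\nabla v_n)\cdot\nabla\psi_n-f_n\psi_n\to0
$$
whenever the $\psi_n$ are uniformly bounded, are supported in a fixed compact set, and have $\int|\nabla\psi_n|^{e_n}$ bounded. Then $\nabla v_n\to\nabla v$ locally in measure, and $A_n(\nabla v_n)\to|\nabla v|^{e-2}\nabla v$ in $L^1_{\rm loc}$.
\end{lema}

\begin{proof}
Fix $\zeta\in C_c^\infty(G)$ with $0\le\zeta\le1$ and support $S$, and fix $\tau\in(0,1)$. By density there is a smooth $\phi$ with
$$
\int_S|v-\phi|\le\tau^2,\qquad\int_S(1+|\nabla\phi|^{e-1})|\nabla v-\nabla\phi|\le\tau .
$$
Let $T_\tau$ be the truncation at $\pm\tau$, and take $\psi_n=\zeta T_\tau(v_n-\phi)$. The terms containing $f_n$ and $\nabla\zeta$ are $O(\tau)$. Moreover $a_nA_n(\nabla\phi)$ converges uniformly on $S$, and $\nabla T_\tau(v_n-\phi)\rightharpoonup\nabla T_\tau(v-\phi)$ in $L^{p^-}(S)$. Hence
$$
\limsup_n\int_{\{|v_n-\phi|<\tau\}}\zeta\,\big(A_n(\nabla v_n)-A_n(\nabla\phi)\big)\cdot(\nabla v_n-\nabla\phi)\le C\tau .
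$$
The integrand is nonnegative. Where $\zeta=1$, $|\nabla v_n|,|\nabla\phi|\le M$ and $|\nabla v_n-\nabla\phi|\ge\delta$, it is at least some $\gamma(M,\delta)>0$. By Chebyshev's inequality,
$$
\limsup_n\big|\{\zeta=1,\ |\nabla v_n-\nabla v|>2\delta\}\big|\le\frac CM+\tau+\frac\tau\delta+\frac{C\tau}{\gamma(M,\delta)} .
$$
Let $\tau\to0$ and then $M\to\infty$. The last assertion follows from Vitali's theorem, since $A_n(\nabla v_n)$ is bounded in $L^{(p^+)'}_{\rm loc}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CCT}]
We pass to subsequences freely.

\emph{Step 1. The weak limit.} By Lemma \ref{geometry}, $u_n$ is bounded. Testing with $(u_n)_-$ gives $\|(u_n)_-\|\to0$, so we may replace $u_n$ by $(u_n)_+$. Let $u_n\to u$ weakly and a.e. By Lemma \ref{gradients} with $G=\Omega$, we may assume $\nabla u_n\to\nabla u$ a.e., and $u$ solves \eqref{eq}. For any Lipschitz $\zeta\colon\R^N\to[0,1]$, testing with $\zeta u_n$ gives
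\begin{equation}\label{cacc}
\int\zeta|\nabla u_n|^p\le\int\zeta u_n^{q_n}+C\|u_n\nabla\zeta\|_{p(x)}+C\|J'_{\eps_n}(u_n)\| .
\end{equation}

\emph{Step 2. Profiles.} Put $\sigma_n=p^*-q_n$. A \emph{frame} is a sequence $(x_n,t_n)$ with $x_n\in\overline\Omega$ and $t_n\to\infty$. We may assume that
$$
x_n\to x_0,\qquad t_n^{-\sigma_n(x_n)}\to\theta\in[0,1].
$$
Write $p_0=p(x_0)$, $\rho_n=\rho(x_n,t_n)$, $\tilde f(y)=f(x_n+\rho_ny)$ and $v_n=\tilde u_n/t_n$. By \eqref{freeze},
\begin{equation}\label{scale}
\begin{gathered}
|\nabla u_n|^pdx=a_n|\nabla v_n|^{\tilde p}dy,\qquad u_n^{q_n}dx=b_nv_n^{\tilde q_n}dy,\\
u_n^{p^*}dx=(1+o(1))v_n^{\tilde p^*}dy,
\end{gathered}
\end{equation}
where $a_n\to1$ and $b_n\to\theta$ locally uniformly. Thus $v_n\to v$ weakly in $W^{1,p^-}_{\rm loc}(\R^N)$, in $L^1_{\rm loc}$ and a.e. We call $v$ the \emph{profile} of the frame. We have
\begin{equation}\label{lsc}
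\int_{B_R}|\nabla v|^{p_0}\le\liminf_n\int_{B_R}|\nabla v_n|^{\tilde p}.
\end{equation}
To see this, integrate $\nabla v_n\cdot\Xi\le|\nabla v_n|^{\tilde p}/\tilde p+|\Xi|^{\tilde p'}/\tilde p'$, pass to the limit, and optimize over bounded fields $\Xi$. By \eqref{lsc} and Fatou's lemma, $v\in D^{1,p_0}$.

Suppose that $\theta=0$. We use \eqref{cacc} with a standard cutoff between $B(x_n,R\rho_n)$ and $B(x_n,2R\rho_n)$. The first term on the right tends to $0$. Since $v_n^{\tilde p}\to v^{p_0}$ in $L^1_{\rm loc}$ by Vitali's theorem,
$$
\limsup_n\int|u_n\nabla\zeta|^p\le CR^{-p_0}\int_{B_{2R}\setminus B_R}v^{p_0}\le C\|v\|^{p_0}_{L^{p_0^*}(\R^N\setminus B_R)} .
$$
Letting $R\to\infty$ we obtain $\nabla v=0$, so $v=0$.

Suppose that $\theta>0$. Then $\sigma_n(x_n)\to0$, so $x_0\in\A\subset\Omega$ and the rescaled domains exhaust $\R^N$. For $\Psi(x)=t_n\psi((x-x_n)/\rho_n)$ we have
\begin{equation}\label{scaled}
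\langle J'_{\eps_n}(u_n),\Psi\rangle=\int a_n|\nabla v_n|^{\tilde p-2}\nabla v_n\cdot\nabla\psi-b_nv_n^{\tilde q_n-1}\psi .
\end{equation}
So Lemma \ref{gradients} applies in $\R^N$ and gives $-\Delta_{p_0}v=\theta v^{p_0^*-1}$. With Proposition \ref{class}, we conclude that
\begin{equation}\label{profile}
v\ne0\quad\Longrightarrow\quad\theta>0,\quad x_0\in\A,\quad v>0,\quad\int v^{p_0^*}=\theta^{-N/p_0}K_{p_0}^{-N}.
\end{equation}

\emph{Step 3. Finitely many frames carry all the concentration.} On $\Omega\times(0,\infty)$ consider the measures
$$
d\Gamma_n=t^{p^*(x)-1}\mathbf 1_{\{t<u_n(x)\}}\,dx\,dt,
$$
which have bounded mass. The \emph{windows} of a frame are
$$
\W_n(R)=B(x_n,R\rho_n)\times(t_n/R,Rt_n),\qquad R>1 .
$$
By rescaling and dominated convergence,
\begin{equation}\label{window}
\lim_{R\to\infty}\lim_{n\to\infty}\Gamma_n(\W_n(R))=\frac1{p_0^*}\int v^{p_0^*}.
\end{equation}
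Call two frames \emph{disjoint} if, for each $R$, their windows are disjoint for large $n$. By \eqref{profile} and \eqref{window}, the number of pairwise disjoint frames with nonzero profile is bounded. Choose a subsequence and such a family $(x_n^i,t_n^i)$, $1\le i\le k$, with $k$ as large as possible. We claim that
\begin{equation}\label{exhaust}
\lim_{R\to\infty}\limsup_{n\to\infty}\Gamma_n(G_n(R))=0,\qquad G_n(R):=\{t>R\}\setminus\bigcup_i\W^i_n(R).
\end{equation}

Otherwise $\Gamma_n(G_n(R_n))\ge\delta>0$ along a subsequence, with $R_n\to\infty$. The boxes $B\times[2^j,2^{j+1})$, $B\in\mathcal B_j$, cover $\{t\ge1\}$, and each has measure at most $C\mathsf m(B,j)$. By Lemma \ref{boxes}, those with $\mathsf m<\eta$ have total measure at most $C\eta^{1/N}$. So, for a fixed small $\eta$, some box with $\mathsf m\ge\eta$ meets $G_n(R_n)$. The center of its ball and its height $2^j$ define a new frame. Its profile is nonzero, because $\int_{B_1}v_n\ge\eta|B_1|$.

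Suppose that, for some $R$, its window meets $\W_n^i(R)$ for infinitely many $n$. For those $n$ the two heights are comparable, and then so are the two radii, by the Lipschitz continuity of $p^*$. Hence the box lies in $\W^i_n(R')$ for some $R'$ independent of $n$. This is impossible once $R_n>R'$. So the new frame is disjoint from the others, against the maximality of $k$. This proves \eqref{exhaust}.

\emph{Step 4. Conclusion.} Let $x_i$ and $\theta_i$ be the limits attached to the $i$-th frame. Let $e_n$ be one of the exponents
$$
q_n=p^*-\sigma_n,\qquad \frac{N(q_n-p)}p=p^*-\frac Np\sigma_n .
$$
The measure $u_n^{e_n}dx$ is the projection onto $\Omega$ of $e_nt^{e_n-p^*}d\Gamma_n$. The region $\{t\le R\}$ contributes $\min\{u_n,R\}^{e_n}$, which converges in $L^1$. On $G_n(R)$ the density $e_nt^{e_n-p^*}$ is bounded. On $\W_n^i(R)$ it converges uniformly, to $p^*(x_i)\theta_i$ for the first exponent and to $p^*(x_i)\theta_i^{N/p(x_i)}$ for the second. Now \eqref{nu} and \eqref{count} follow from \eqref{profile}--\eqref{exhaust}.

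Finally, let $\varphi$ be Lipschitz. Test $J'_{\eps_n}(u_n)$ with $\varphi u_n$ and $J'(u)$ with $\varphi u$. The terms containing $\nabla\varphi$ converge by Vitali's theorem, so
$$
\int\varphi|\nabla u_n|^p\to\int\varphi|\nabla u|^p+\sum_i\nu_i\varphi(x_i).
$$
Taking $\varphi=1/p$ gives \eqref{energy}. If $k=0$, taking $\varphi=1$ and using $\nabla u_n\to\nabla u$ a.e.\ gives strong convergence.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{quantization}}

We apply Theorem \ref{CCT}, keeping the notation of its proof, and show that all $\theta_i$ equal $1$.

Suppose that one of the frames, say $(x_n,t_n)$, has $\theta<1$. Put $L=L_n=\log(1/\rho_n)$ and $\varrho=\rho_n^{1/4}=e^{-L/4}$. Then $L\sigma_n(x_n)$ has a limit $\ell\in(0,\infty)$. Since the exponents are Lipschitz,
\begin{equation}\label{gap}
L\sigma_n\to\ell\qquad\text{uniformly on }B(x_n,4\varrho).
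\end{equation}
So the equation is subcritical, with a gap of order $1/L$, on a ball much larger than the bubble. We write $B=B(x_n,\varrho)$ and, in this subsection only, $u=u_n$.

\emph{Step 1. We prove that $u\in C^1(B)$ and}
\begin{equation}\label{sup}
u+|\nabla u|\le e^{CL^2}\qquad\text{in }B.
\end{equation}
Let $p_1$ be the infimum of $p$ and $q_1$ the supremum of $q_n$ on $B(x_n,4\varrho)$. By \eqref{gap}, $p_1^*-q_1\ge\ell/(2L)$ for large $n$. We use De Giorgi's iteration. For $M\ge2$ set
$$
M_j=(1-2^{-j-1})M,\quad B^j=B\big(x_n,(2+2^{1-j})\varrho\big),\quad Y_j=\int_{B^j\cap\{u>M_j\}}u^{q_1}.
$$
Let $\zeta$ be a cutoff between $B^{j+1}$ and $B^j$, and let $w=\zeta^{p^+}(u-M_j)_+$. We test the equation with $w$, and use Young's inequality and $\xi^{p_1}\le1+\xi^{p}$. This gives
$$
\int|\nabla w|^{p_1}\le C(2^j/\varrho)^{p^+}Y_j .
$$
On $B^{j+1}\cap\{u>M_{j+1}\}$ we have $u\le2^{j+2}w$. Since $q_1\le p_1^*$, the Sobolev inequality yields
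$$
Y_{j+1}\le C^{j+1}\varrho^{-C}Y_j^{q_1/p_1}.
$$
The quotient $q_1/p_1$ stays above a constant larger than $1$. So $Y_j\to0$ provided that $Y_0\le\varrho^{C'}$, with $C'$ independent of $n$. But
$$
Y_0\le(M/2)^{-\ell/(2L)}\int u^{p^*},
$$
so we may take $M=e^{CL^2}$. Thus $u\le M$ in $B(x_n,2\varrho)$.

For $x\in B$ and $d=M^{-q^+}\le\varrho$, the function $y\mapsto u(x+dy)/M$ satisfies the hypotheses of Proposition \ref{regularity}, with $e(y)=p(x+dy)$, $a(y)=(M/d)^{e(y)-e(0)}$ and $C_0$ independent of $n$. Hence $|\nabla u(x)|\le CM/d$, and \eqref{sup} follows.

\emph{Step 2. A long neck without energy.} Passing to a subsequence, the limits
$$
\tau_i=\lim_n\frac{-\log(|x_n^i-x_n|+\rho_n^i)}{L_n}\in[0,\infty]
$$
exist. Choose $\frac14<s_1<s_2<s_3<s_4<1$ such that $[s_1,s_4]$ contains no $\tau_i$, and put
$$
D_n'=\{\rho_n^{s_4}<|x-x_n|<\rho_n^{s_1}\},\qquad D_n=\{\rho_n^{s_3}<|x-x_n|<\rho_n^{s_2}\}.
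$$
Fix $R$. If $\tau_i>s_4$, the ball $B(x_n^i,R\rho_n^i)$ misses $D_n'$ for large $n$. If $\tau_i<s_1$, then $\rho_n^i/\rho_n^{s_1}\to\infty$ along those $n$ for which this ball meets $D'_n$, so $D_n'$ fills a vanishing fraction of it. In both cases the part of $\W^i_n(R)$ lying over $D_n'$ has $\Gamma_n$-measure $o(1)$. By \eqref{exhaust}, $\int_{D_n'}u^{p^*}\to0$.

Now use \eqref{cacc} with a cutoff $\zeta$ that is supported in $D_n'$, equals $1$ on $D_n$, and has $\|\nabla\zeta\|_{N}\le C$. Since $\|u\nabla\zeta\|_{p(x)}\le C\|u\mathbf 1_{D_n'}\|_{p^*(x)}$, we obtain
\begin{equation}\label{neck}
\int_{D_n}|\nabla u|^p+u^{q_n}\to0 .
\end{equation}
Hardy's inequality on $B$, with the constant exponent $p_1$, gives
$$
\int_B\frac{u^{p_1}}{|x-x_n|^{p_1}}\le C\int_B|\nabla u|^{p_1}+C\|u\|_{L^{p_1^*}(B)}^{p_1}\le C .
$$
By \eqref{sup} and $0\le p-p_1\le C\varrho$, we have $|\nabla u|^{p-1}\le C|\nabla u|^{p_1-1}$ in $B$. So H\"older's inequality and \eqref{neck} yield
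\begin{equation}\label{hardy}
\int_{D_n}|\nabla u|^{p-1}\frac u{|x-x_n|}\to0 .
\end{equation}

\emph{Step 3. The Pohozaev identity.} Let $\mathcal L(x,s,\xi)=|\xi|^{p(x)}/p(x)-s^{q_n(x)}/q_n(x)$. For $X\in C_c^\infty(B;\R^N)$,
\begin{equation}\label{poho}
\int\mathcal L\,\dv X-|\nabla u|^{p-2}\nabla u\cdot DX\,\nabla u+X\cdot\nabla_x\mathcal L=0,
\end{equation}
where $\mathcal L$ and $\nabla_x\mathcal L$ are evaluated at $(x,u,\nabla u)$. Indeed, $u$ minimizes the convex functional $w\mapsto\int|\nabla w|^p/p-u^{q_n-1}w$ on $E$. Insert $w=u\circ(\mathrm{id}+tX)$, change variables in the first term, differentiate at $t=0$, and integrate the second term by parts. This is legitimate because $u\in C^1(B)$.

Let $\chi\colon\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,s_2]$ and $\chi=1$ on $[s_3,\infty)$. Take
$$
\chi_n(x)=\chi\Big(\frac{-\log|x-x_n|}L\Big),\qquad X=\chi_n(x)(x-x_n).
$$
Then $|x-x_n||\nabla\chi_n|\le CL^{-1}\mathbf 1_{D_n}$. By \eqref{sup}, $|\nabla_x\mathcal L|\le CL^2(1+|\nabla u|^p+u^{q_n})$ in $B$, so the last term of \eqref{poho} is $O(\varrho L^2)=o(1/L)$. With \eqref{neck} we get
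$$
\int\chi_n\Big(\frac N{p^*}|\nabla u|^p-\frac N{q_n}u^{q_n}\Big)=o(1/L).
$$
Next, test the equation with $\chi_nNu/p^*$. By \eqref{hardy} and the bound $\int_Bu|\nabla u|^{p-1}\le C|B|^{1/N}=o(1/L)$,
$$
\int\chi_n\frac N{p^*}\big(|\nabla u|^p-u^{q_n}\big)=o(1/L).
$$
Subtracting,
$$
\int\chi_n\frac{L\sigma_n}{p^*q_n}\,u^{q_n}\to0 .
$$
But $\chi_n=1$ on $B(x_n,\rho_n)$. By \eqref{gap}, \eqref{scale} and Fatou's lemma, the lower limit of this integral is at least $c\,\ell\,\theta\int_{B_1}v^{p_0^*}>0$. This contradiction proves the theorem. \qed

\subsection{The test functions}

For the rest of this section we assume the hypotheses of Theorem \ref{existence}. Put $\beta=\frac{N-r}{r-1}$. Let $\alpha=1$ in case (i), $\alpha=2$ in case (ii) and $\alpha=m$ in case (iii). In all cases $\frac1\alpha<\frac1m+\frac1\beta$, and for $f\in\{p,q\}$, $x\in h(V)$ and small $y$,
\begin{equation}\label{flat}
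|f(x+y)+f(x-y)-2f(x)|+|f(x+y)-f(x)|^2\le C|y|^\alpha .
\end{equation}
Fix $s$ such that
\begin{equation}\label{s}
\max\Big\{\frac1\alpha,\ \frac1m,\ \frac1\beta+\frac1{2m}\Big\}<s<\frac1\beta+\frac1m .
\end{equation}
From now on $n$ is a large real parameter, $\lambda=n^s$ and $\varrho=n^{-1/(2m)}$. With $U$ as in Proposition \ref{class}, viewed as a function of the radius, we define for $a\in V$
$$
\phi_a(x)=\lambda^{\frac{N-r}r}\big(U(\lambda|x-h(a)|)-U(\lambda\varrho)\big)_+ .
$$
Note that $U(R)\approx R^{-\beta}$ for $R\ge1$. The function
$$
g(t)=K_r^{-N}\Big(\frac{t^r}r-\frac{t^{r^*}}{r^*}\Big)
$$
increases from $0$ to $g(1)=c_*$ and then decreases. Fix $T>2$ with $g(T)\le-2c_*$.

We write $\vee$ and $\wedge$ for maximum and minimum. Let $\mathcal F_n$ be the set of nonnegative functions with compact support in $\Omega$ and Lipschitz constant at most $n^{sN}$. It is closed under $\vee$ and $\wedge$, and for large $n$ it contains $t\phi_a$ for $0\le t\le T$.

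The next lemma says that adding a bubble to any function in $\mathcal F_n$ costs essentially at most $c_*$, and less if they overlap.

\begin{lema}\label{adding}
There are $c_1>0$ and $\tau\in(0,\frac12)$ such that, for large $n$ and uniformly in $a\in V$, $t\in[0,T]$ and $v\in\mathcal F_n$,
$$
J(v\vee t\phi_a)-J(v)\le
\begin{cases}
g(t)-c_1\|v\wedge t\phi_a\|_{r^*}^r+o(1/n)&\text{if }|t-1|\le\tau,\\
c_*-c_1&\text{if }|t-1|>\tau .
\end{cases}
$$
Moreover, $J(T\phi_a)\le-c_*$.
\end{lema}

\begin{proof}
Let $w=v\wedge t\phi_a$. As for any local functional,
\begin{equation}\label{lattice}
J(v\vee t\phi_a)-J(v)=J(t\phi_a)-J(w).
\end{equation}
On the support of $\phi_a$ we have $|p-r|+|q-r^*|\le C\varrho$. For $e_0\in\{r,r^*\}$, $|e-e_0|\le C\varrho$ and $n^{-2}\le\xi\le n^{sN}$,
\begin{equation}\label{taylor}
\big|\partial_e^j(\xi^e/e)\big|\le C\xi^{e_0}\log^jn,\qquad j=1,2 .
\end{equation}
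Values $\xi<n^{-2}$ of the functions or their gradients contribute $O(n^{-2})$ to all the integrals below.

We first estimate $J(t\phi_a)$. We have $\int|\nabla\phi_a|^r\le K_r^{-N}$. Since $(U-\delta)_+^{r^*}\ge U^{r^*}-r^*\delta U^{r^*-1}$ and $U^{r^*-1}\in L^1$,
$$
K_r^{-N}-C(\lambda\varrho)^{-\beta}\le\int\phi_a^{r^*}\le K_r^{-N}.
$$
So the energy of $t\phi_a$ with the constant exponents $r,r^*$ is at most $g(t)+C(\lambda\varrho)^{-\beta}$. To compare it with $J(t\phi_a)$, we average the integrand over the two points $h(a)\pm y$ and expand to second order in the exponents. The functions $\phi_a$ and $|\nabla\phi_a|$ are radial, and $|\nabla U|^r+U^{r^*}\le C(1+|z|)^{-N-\beta}$. Hence, by \eqref{flat} and \eqref{taylor}, the difference is at most $Cn^{-2}$ plus
$$
C\lambda^{-\alpha}\log^2n\int_{|z|<\lambda\varrho}(1+|z|)^{\alpha-\beta-N}dz\le C\big(\lambda^{-\alpha}+(\lambda\varrho)^{-\beta}\big)\log^3n .
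$$
By \eqref{s}, we conclude that
\begin{equation}\label{one}
J(t\phi_a)\le g(t)+o(1/n).
\end{equation}
In particular $J(T\phi_a)\le-c_*$.

Now we estimate $J(w)$. Let $\varsigma=\|w\|_{r^*}/\|U\|_{r^*}$, so that $\varsigma\le t$. The sharp Sobolev inequality gives $\int|\nabla w|^r\ge K_r^{-N}\varsigma^r$. By \eqref{taylor}, replacing $p,q$ by $r,r^*$ changes each term of $J(w)$ by a factor $1+O(\varrho\log n)$ and an error $O(n^{-2})$. Therefore
$$
J(w)\ge g(\varsigma)-o(1)\varsigma^r-Cn^{-2}.
$$
The quotient $g(\varsigma)/\varsigma^r$ is decreasing and equals $c_*$ at $1$. Choose $\tau$ so that it is at least $c_*/2$ on $(0,1+\tau]$. If $|t-1|\le\tau$, then $J(w)\ge c_*\varsigma^r/4-Cn^{-2}$, and the first bound follows from \eqref{lattice} and \eqref{one}.

For any $t$ we have $g(\varsigma)\ge\min\{0,g(t)\}$. So \eqref{lattice} is at most $\max\{g(t),0\}+o(1)$, which gives the second bound.
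\end{proof}

Let $P_k=(V\times[0,T])^k/\Sigma_k$ be the $k$-th symmetric product, with $P_0$ a point. We write its elements as $y=\sum_i(a_i,t_i)$, and set
\begin{align*}
A_k&=\{y\in P_k\colon\text{some }t_i\text{ is }0\text{ or }T\},\\
A_k'&=\{y\in P_k\colon\text{some }t_i\text{ is }T\text{, or at least two }t_i\text{ are }0\}.
\end{align*}
Define
$$
F^n_k(y)=t_1\phi_{a_1}\vee\dots\vee t_k\phi_{a_k},\qquad F_0^n=0,\qquad\pi_k(y)=\sum_i\delta_{h(a_i)} .
$$
The map $(n,y)\mapsto F_k^n(y)\in E$ is continuous, because $(n,a)\mapsto\phi_a$ and the operation $\vee$ are continuous in $W_0^{1,p^+}(\Omega)$.

Let $\mathcal M$ be the space of finite signed measures on $\overline\Omega$, with the norm
$$
\|\mu\|_*=\sup\Big\{\int f\,d\mu\colon|f|\le1,\ \operatorname{Lip}f\le1\Big\}.
$$
For positive measures it metrizes weak convergence. In view of \eqref{count}, we put
$$
\kappa_\eps\colon E\to\mathcal M,\qquad\kappa_\eps(u)=K_r^N\,u_+^{N(q-\eps-p)/p}\,dx .
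$$
The exponent lies between a positive constant and $p^*$. So $\kappa_\eps$ is uniformly continuous on bounded sets, uniformly in $\eps\in[0,\eps_0]$.

\begin{prop}\label{family}
\begin{itemize}
\item[(a)] As $n\to\infty$, uniformly in $k\le n$, the function $J\circ F_k^n$ is at most $kc_*+o(1)$ on $P_k$, at most $(k-1)c_*+o(1)$ on $A_k$, and at most $(k-2)c_*+o(1)$ on $A'_k$.
\item[(b)] If $n$ is a large integer, then $J\circ F_n^n\le(n-1)c_*$ on $P_n$.
\item[(c)] Given $k$ and $\delta>0$, there is $\eta>0$ such that, for large $n$,
$$
J(F_k^n(y))>kc_*-4\eta\quad\Longrightarrow\quad\|\kappa_0(F^n_k(y))-\pi_k(y)\|_*<\delta .
$$
\end{itemize}
\end{prop}

\begin{proof}
(a) Add the bubbles one at a time and apply Lemma \ref{adding}. A bubble with $t_i=0$ costs nothing. If some $t_i$ equals $T$, begin with that one.

(b) Since $\dim V=m$ and $h$ is Lipschitz, $V$ can be split into at most $n/2$ pieces whose images have diameter at most $d=Cn^{-1/m}$. Note that $\lambda d\to\infty$ and $d/\varrho\to0$. Call an index $i$ \emph{good} if $|t_i-1|\le\tau$.

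Suppose that $i$ is good and that an earlier good index has its point in the same piece as $a_i$. Let $v$ be the maximum of the first $i-1$ bubbles. On $B(h(a_i),d)$,
$$
v\wedge t_i\phi_{a_i}\ge\tfrac12\lambda^{\frac{N-r}r}\big(U(2\lambda d)-U(\lambda\varrho)\big)\ge c\lambda^{\frac{N-r}r}(\lambda d)^{-\beta}.
$$
Hence $\|v\wedge t_i\phi_{a_i}\|_{r^*}^r\ge c(\lambda d)^{N-r-r\beta}=c(\lambda d)^{-\beta}$.

At least $n/2$ indices are either of this kind or not good. By Lemma \ref{adding},
$$
J(F^n_n(y))\le nc_*+o(1)-c\,n^{1-\beta(s-1/m)} .
$$
The last exponent is positive by \eqref{s}.

(c) Consider sequences with $n\to\infty$ and $J(F_k^n(y))\ge kc_*-o(1)$. Each of the $k$ increments is then $c_*+o(1)$. Let $w_i$ be the minimum of $t_i\phi_{a_i}$ and the maximum of the preceding bubbles. By Lemma \ref{adding}, $t_i\to1$ and $\|w_i\|_{r^*}\to0$. Identity \eqref{lattice} also holds for $\kappa_0$, so
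$$
\kappa_0(F^n_k(y))=\sum_i\kappa_0(t_i\phi_{a_i})-\sum_i\kappa_0(w_i).
$$
On the supports, $N(q-p)/p=r^*+O(\varrho)$. By \eqref{taylor}, the mass of $\kappa_0(w_i)$ tends to $0$ and that of $\kappa_0(t_i\phi_{a_i})$ tends to $1$. The latter measure is supported within distance $\varrho$ of $h(a_i)$. Thus $\|\kappa_0(F_k^n(y))-\pi_k(y)\|_*\to0$, which proves (c).
\end{proof}

\subsection{Homology classes of configurations}

Here we put the topological step of \cite{BC} in the form that we need. Homology is singular, with coefficients in $\F$.

Choose a compact polyhedron $Z$ with $\A\subset Z\subset O\cap\Omega$, and a class $\omega\in H^m(Z)$ with $\langle\omega,h_*[V]\rangle=1$. The set
$$
\mathcal S_k=\Big\{\sum_{i=1}^k\delta_{x_i}\colon x_i\in Z\Big\}\subset\mathcal M
$$
is homeomorphic to the compact polyhedron $Z^k/\Sigma_k$, and $\mathcal S_0=\{0\}$. Represent $\omega$ by a map $f$ from $Z$ to an Eilenberg--MacLane space $K(\F,m)$ that is a topological abelian group \cite{McC}. The map $\sum\delta_{x_i}\mapsto\sum f(x_i)$ defines a class $\omega_k\in H^m(\mathcal S_k)$. Put $\vartheta_k=\pi_k^*\omega_k\in H^m(P_k)$.

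For $k\ge1$, consider
$$
\iota\colon(V\times P_{k-1},V\times A_{k-1})\to(A_k,A_k'),\qquad\iota(a,y)=(a,0)+y .
$$
Sums of maps into $K(\F,m)$ represent sums of classes. Therefore
\begin{equation}\label{iota}
\iota^*\vartheta_k=h^*\omega\times1+1\times\vartheta_{k-1},\qquad F_k^n\circ\iota=F^n_{k-1}\circ\mathrm{pr},
\end{equation}
where $\mathrm{pr}$ is the projection onto $P_{k-1}$.

\begin{lema}\label{topology}
There are classes $z_k\in H_{k(m+1)}(P_k,A_k)$, with $z_0$ the class of the point, that have the following property. If $F^n_k$ maps $(P_k,A_k,A_k')$ into a triple $(Y,Y',Y'')$, then
$$
\partial\,(F_k^n)_*(\vartheta_k\cap z_k)=\pm(F^n_{k-1})_*z_{k-1}\qquad\text{in }H_*(Y',Y'').
$$
\end{lema}

\begin{proof}
Consider the chain $\zeta=[V]\times[0,T]$. Either its degree is even or $\F=\Z_2$, so the product chain $\zeta^k$ is invariant under $\Sigma_k$. Subdivide the product cells of $(V\times[0,T])^k$ barycentrically until the action is regular and the quotient is a simplicial complex \cite[III.1]{Bre}.

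A point with nontrivial stabilizer lies in a diagonal, which has codimension $m+1\ge2$. So $\Sigma_k$ acts freely on the simplices of dimensions $k(m+1)$ and $k(m+1)-1$. Define $z_k$ by giving each top simplex of $P_k$ the coefficient that any of its lifts has in $\zeta^k$. By freeness, $\partial z_k$ is obtained from $\partial\zeta^k$ in the same way. In particular $z_k$ is a cycle modulo $A_k$.

The map $\iota$ sends $V\times(P_{k-1}\setminus A_{k-1})$ homeomorphically onto $A_k\setminus A_k'$. A generic point of this set has a lift with $t_1=0$, and near that lift $\partial\zeta^k=\pm([V]\times\{0\})\times\zeta^{k-1}$, with a sign depending only on $m$. Classes of top degree in $(A_k,A'_k)$ are determined by their multiplicities at generic points. Hence
$$
\partial z_k=\pm\iota_*([V]\times z_{k-1})\qquad\text{in }H_*(A_k,A_k').
$$
By \eqref{iota} and the naturality of the cap product,
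$$
\partial(\vartheta_k\cap z_k)=\iota_*\Big(\pm(h^*\omega\cap[V])\times z_{k-1}\pm[V]\times(\vartheta_{k-1}\cap z_{k-1})\Big).
$$
Now apply $(F^n_k)_*$ and use \eqref{iota} again. The map $\mathrm{pr}_*$ sends the first term to $\pm z_{k-1}$, because $\langle h^*\omega,[V]\rangle=1$. It kills the second term, because $m\ge1$.
\end{proof}

\subsection{Proof of Theorem \ref{existence}}

Suppose that $0$ is the only solution of \eqref{eq}. Fix an integer $k_0$ so large that Proposition \ref{family}(b) holds for $n=k_0$ and the errors in part (a) are at most $c_*/4$ for $n\ge k_0$. Put $b=(k_0+1)c_*$.

\emph{Step 1. Neighborhoods that isolate $k$ bubbles.} Compact polyhedra are absolute neighborhood retracts. So there is $\delta\in(0,\frac14)$ such that, for $k\le k_0$, the open $2\delta$-neighborhood of $\mathcal S_k$ in $\mathcal M$ has a retraction $\mathcal R_k$ onto $\mathcal S_k$. Let $M$ be a strict bound for the norms in Lemma \ref{geometry}(a). For $k\ge0$ define the following open sets, which depend on $\eps$:
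\begin{align*}
\U_k&=\{u\in E\colon\dist(\kappa_\eps(u),\mathcal S_k)<2\delta\},\\
\U_k'&=\{u\in E\colon\dist(\kappa_\eps(u),\mathcal S_k)<\delta,\ \|u\|<M\}.
\end{align*}
The $\U_k$ are pairwise disjoint, as one sees from the total masses. There is $d_0>0$, independent of $\eps$, such that every point within distance $d_0$ of $\U_k'$ lies in $\U_k$.

In Theorem \ref{CCT} the weak limit is now always zero. By \eqref{count}, there is $\gamma>0$ such that, for all small $\eps$, every $u$ with $J_\eps(u)\le b$ and $\|J'_\eps(u)\|<\gamma$ belongs to some $\U_j'$. Consequently
\begin{equation}\label{shell}
\|J_\eps'\|\ge\gamma\qquad\text{on }(\U_k\setminus\U_k')\cap\{J_\eps\le b\}.
\end{equation}

\emph{Step 2. Choice of $\eps$.} Take $0<\eta<\min\{c_*/8,\ c_0,\ \gamma d_0/8\}$ so small that Proposition \ref{family}(c) holds for all $k\le k_0$. Take $n_1\ge k_0$ so large that its conclusion holds for $n=n_1$ and that $J\circ F^{n_1}_k\le kc_*+\eta$, for all $k\le k_0$. Finally, fix $\eps>0$ so small that \eqref{shell} and the following two properties hold.
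\begin{itemize}
\item[(A)] On the compact set $\{F_k^n(y)\colon k\le k_0\le n\le n_1,\ y\in P_k\}$ we have $|J_\eps-J|<\eta$ and $\|\kappa_\eps-\kappa_0\|_*<\delta$.
\item[(B)] For every critical point $u$ of $J_\eps$ with $J_\eps(u)\le b$, there is $j\ge0$ such that $u\in\U_j'$ and $|J_\eps(u)-jc_*|<\eta$.
\end{itemize}
Property (B) follows from \eqref{count} and \eqref{energy}, since we proved in Section 4.1 that all $\theta_i$ equal $1$ for critical points.

Put $W_k=\{J_\eps<(k+\frac12)c_*\}$ for $k\ge-1$. By (A) and Proposition \ref{family}(a),
$$
F^n_k\colon(P_k,A_k,A_k')\to(W_k,W_{k-1},W_{k-2})\qquad\text{for }1\le k\le k_0\le n\le n_1 .
$$
Write $F_k=F_k^{n_1}$, and consider the statement
\begin{equation}\tag{$Z_k$}
(F_k)_*z_k=0\quad\text{in }H_*(W_k,W_{k-1}).
\end{equation}
Varying $n$ gives a homotopy of pairs from $F_{k_0}$ to $F_{k_0}^{k_0}$. The latter map takes values in $W_{k_0-1}$, by Proposition \ref{family}(b). So $(Z_{k_0})$ holds.

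\emph{Step 3. A deformation.} Fix $1\le k\le k_0$. By (B), the closed set
$$
\mathcal C=\{|J_\eps-kc_*|\le c_*/2\}\setminus\big(\U'_k\cap\{|J_\eps-kc_*|<\eta\}\big)
$$
contains no critical point. By Remark \ref{PSeps}, $\inf_{\mathcal C}\|J'_\eps\|>0$. A normalized pseudo-gradient field, cut off near the critical points (see \cite{Wil}), generates a flow $\psi_t$ on $E$ with speed at most $1$. Along it $J_\eps$ does not increase, and on $\mathcal C$ it decreases at rate at least $\frac12\|J_\eps'\|$. Let
$$
X=\{J_\eps<kc_*+2\eta\},\qquad X_0=\{J_\eps<kc_*-2\eta\}.
$$
For large $t_*$, the map $\psi_{t_*}$ sends $W_k$ into $X$ and $X_0$ into $W_{k-1}$. So the inclusions $X\subset W_k$ and $W_{k-1}\subset X_0$ are homotopy equivalences.

A trajectory that starts in $X\setminus\U_k$ cannot reach $\U'_k$ before $X_0$. Indeed, it would first spend a time $d_0$ in $\U_k\setminus\U_k'$, and by \eqref{shell} it would lose an energy of at least $\gamma d_0/2>4\eta$. So it stays in $\mathcal C$ until it enters $X_0$. Enlarging $t_*$, we get $\psi_{t_*}(X\setminus\U_k)\subset X_0$. In other words, the open sets
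$$
X_+=X\cap\U_k,\qquad X_-=X\cap\psi_{t_*}^{-1}(X_0)
$$
cover $X$.

The map $H_*(X,W_{k-1})\to H_*(X,X_-)$ is injective, because its composition with $(\psi_{t_*})_*$ is the isomorphism onto $H_*(X,X_0)$ induced by inclusion. Hence a class in $H_*(X,W_{k-1})$ vanishes in $H_*(W_k,W_{k-1})$ if and only if it vanishes in $H_*(X,X_-)$.

\emph{Step 4. $(Z_k)$ implies $(Z_{k-1})$.} The map $F_k$ takes values in $X$. The open sets
$$
P_+=\{J_\eps\circ F_k>kc_*-3\eta\},\qquad P_-=F_k^{-1}(X_-)\supset A_k
$$
cover $P_k$. By (A) and Proposition \ref{family}(c), $\|\kappa_\eps\circ F_k-\pi_k\|_*<2\delta$ on $P_+$. So $F_k(P_+)\subset X_+$. Moreover, the linear homotopy between $\kappa_\eps\circ F_k$ and $\pi_k$ stays in the domain of $\mathcal R_k$. Therefore the class $\Theta=(\mathcal R_k\circ\kappa_\eps)^*\omega_k\in H^m(X_+)$ satisfies
$$
F_k^*\Theta=\vartheta_k|_{P_+}.
$$

By excision,
$$
H_*(P_k,P_-)\cong H_*(P_+,P_+\cap P_-),\qquad H_*(X,X_-)\cong H_*(X_+,X_+\cap X_-).
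$$
Let $z'\in H_*(P_+,P_+\cap P_-)$ correspond to $z_k$. Then $\vartheta_k\cap z'$ corresponds to $\vartheta_k\cap z_k$. If $(Z_k)$ holds, Step 3 gives $(F_k)_*z'=0$, and so
$$
(F_k)_*(\vartheta_k\cap z')=\Theta\cap(F_k)_*z'=0 .
$$
By Step 3 again, $(F_k)_*(\vartheta_k\cap z_k)=0$ in $H_*(W_k,W_{k-1})$. Lemma \ref{topology} now gives $(Z_{k-1})$.

\emph{Step 5. Conclusion.} By descending induction, $(Z_0)$ holds. This means that a path in $\{J_\eps<c_*/2\}$ joins $0$ to a point of negative energy. By Lemma \ref{geometry}(b) and the Mountain Pass Theorem, $J_\eps$ has a critical value in $[c_0,c_*/2)$. This contradicts (B). Hence \eqref{eq} has a nontrivial solution, which is positive. \qed

\begin{proof}[Proof of Corollary \ref{coro}]
In each case $\A$ is a retract of an open neighborhood, its homology is finitely generated, and its classes are represented by Lipschitz cycles. In (a), $H_1(\A;\F)\ne0$ for some finite prime field $\F$, and (i) applies. In (b), we apply (ii) to the fundamental class mod $2$.

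In (c), cycles can be pushed into the interior of $\A$. If $H_d(\A;\Z)\otimes\Z_2\ne0$, take $m=d$ and $\F=\Z_2$. Otherwise $H_d(\A;\Z)$ has torsion of some odd prime order. With $\F$ the corresponding field, both $H_d(\A;\F)$ and $H_{d+1}(\A;\F)$ are nonzero, and we take as $m$ the odd one of $d$ and $d+1$. Then (iii) applies.
\end{proof}

\section{On the Palais--Smale condition above $c_*$}

In this section we answer question (1). Every value of $\theta$ allowed by Theorem \ref{CCT} does occur.

\begin{teo}\label{PS}
Assume \eqref{H}, that $\A\ne\emptyset$ and that $p\equiv r$ on $\A$. Then $J$ satisfies the Palais--Smale condition at level $c$ if and only if $c<c_*$.
\end{teo}

\begin{proof}
Solutions have nonnegative energy, by the proof of Lemma \ref{geometry}. So $c<c_*$ forces $k=0$ in Theorem \ref{CCT}, and the convergence is strong.

Let $c\ge c_*$, and write $c=c_*\theta^{1-N/r}$ with $\theta\in(0,1]$. There is a frame with $x_n\to x_0\in\A$ and $t_n^{q(x_n)-p^*(x_n)}=\theta$. If $\theta=1$, take $x_n=x_0$ and $t_n=n$. If $\theta<1$, take $x_n\notin\A$ converging to a point of $\partial\A$, and solve for $t_n$.

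The function $v=\theta^{-1/(r^*-r)}U$ is a critical point, at level $c$, of
$$
I(w)=\int_{\R^N}\frac{|\nabla w|^r}r-\theta\frac{w_+^{r^*}}{r^*},\qquad w\in D^{1,r}.
$$
Given $0\le w\in C_c^\infty(\R^N)$, let $u_n(x)=t_nw((x-x_n)/\rho_n)$. By \eqref{scale}, $J(u_n)\to I(w)$.

Let $\|\Psi_n\|\le1$. As in \eqref{scale} and \eqref{lsc}, the rescalings of $\Psi_n$ converge along a subsequence, weakly in $W^{1,p^-}_{\rm loc}$, to some $\psi\in D^{1,r}$ with $\|\nabla\psi\|_r\le1$. By \eqref{scaled}, $\langle J'(u_n),\Psi_n\rangle\to\langle I'(w),\psi\rangle$. Hence $\limsup_n\|J'(u_n)\|\le\|I'(w)\|$.

Letting $w\to v$ in $D^{1,r}$, a diagonal choice gives a Palais--Smale sequence at level $c>0$ whose supports shrink to $x_0$. It has no convergent subsequence.
\end{proof}

\begin{remark}
The solutions in Theorem \ref{existence} need not exist below $c_*$. Let $N=3$, $p\equiv2$ and $q=6-\delta\varsigma$, where $\varsigma\ge0$ is smooth and vanishes exactly on a smooth closed curve in $\Omega$. For small $\delta$ we have $t^q/q\le t^6/6+C\delta t^2$ for all $t\ge0$. By the inequality of Brezis and Nirenberg \cite{BN},
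$$
\|\nabla u\|_2^2\ge K_2^{-2}\|u\|_6^2+\lambda^*\|u\|_2^2\qquad\text{for some }\lambda^*=\lambda^*(\Omega)>0 .
$$
So, for small $\delta$, every nonzero $u\ge0$ satisfies
$$
\max_{t>0}J(tu)>\max_{t>0}\Big(\frac{t^2}{2K_2^2}-\frac{t^6}6\Big)=c_* .
$$
A nontrivial solution maximizes $J$ on its ray. Hence all nontrivial solutions lie at levels where the Palais--Smale condition fails.
\end{remark}

\section{On the need for a topological hypothesis}

In this section we answer question (2).

\begin{teo}\label{nonexistence}
Let $p\in(1,N)$ be constant. Let $\Omega\ni0$ be a bounded $C^2$ domain whose outer normal satisfies $x\cdot\nu>0$ on $\partial\Omega$. Let $q=p^*-\delta\varsigma$, where either
\begin{itemize}
\item[(a)] $p^2\ge N$, and $\varsigma\ge0$ is a convex $C^1$ function with $\varsigma(0)=0$; or
\item[(b)] $\varsigma(x)=|x|^\alpha$ with $1<\alpha<N/p$.
\end{itemize}
Then, for small $\delta>0$, the only solution of \eqref{eq} is $u=0$.
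\end{teo}

\begin{proof}
Let $u$ be a nontrivial solution, and put $\mu=\int_\Omega u^{q-1}>0$. The constants below do not depend on $u$ or $\delta$.

Since $u^{q-1}\le1+u^{p^*-1}$, the solution is bounded \cite{GV,HKWZ}, and hence belongs to $C^1(\overline\Omega)$ \cite{Lie}. The Pohozaev--Pucci--Serrin identity holds for $C^1(\overline\Omega)$ solutions when the Lagrangian is $C^1$ and strictly convex in the gradient \cite{DMS}. Here it reads
$$
\frac1{p'}\int_{\partial\Omega}|\nabla u|^p\,x\cdot\nu=\delta\int_\Omega\frac{u^q}q\Big[\frac N{p^*}\varsigma+(x\cdot\nabla\varsigma)\Big(\frac1q-\log u\Big)\Big].
$$
By convexity, $0\le\varsigma\le x\cdot\nabla\varsigma$. So the bracket is at most $-\varsigma$ where $u>\Lambda$, for some constant $\Lambda\ge1$. Also $\mu=\int_{\partial\Omega}|\nabla u|^{p-1}$, so the left-hand side is at least $c\mu^{p'}$. Therefore
\begin{equation}\label{poho2}
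\mu^{p'}+\delta\int_{\{u>\Lambda\}}\varsigma u^q\le C\delta\int_{\{u\le\Lambda\}}u^{q-1}.
\end{equation}
In particular $\mu^{p'}\le C\delta$, so $\mu\to0$ as $\delta\to0$.

Testing the equation with $\min\{u,t\}$ and using the Sobolev inequality, we get
$$
|\{u>t\}|\le C\mu^{\frac N{N-p}}t^{-s_0},\qquad s_0=\frac{N(p-1)}{N-p}=p^*-1-\frac p{N-p}.
$$
For small $\delta$, the exponent $q-1$ lies between a fixed number larger than $s_0$ and $p^*-1$. Hence
\begin{equation}\label{low}
\int_{\{u\le t\}}u^{q-1}\le C\mu\,(t\mu)^{\frac p{N-p}}\qquad\text{for }t\ge1 .
\end{equation}

In case (a) we have $\frac N{N-p}\ge p'$. So \eqref{poho2} and \eqref{low} give $\mu^{p'}\le C\delta\mu^{p'}$, which is impossible for small $\delta$.

In case (b), put $\varrho=\mu^{p/(N-p)}$. The same two inequalities give
\begin{equation}\label{moment}
\int_{\{u>\Lambda\}}|x|^\alpha u^q\le C\varrho^{N/p}.
\end{equation}
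By \eqref{low}, there is a constant $c>0$ such that $t=c/\mu$ satisfies $\int_{\{u>t\}}u^{q-1}\ge\mu/2$. By \eqref{moment}, the part of this integral outside $B_\varrho$ is at most $C\mu\varrho^{N/p-\alpha}=o(\mu)$. Thus
$$
\int_{B_\varrho}u^{q-1}\ge\mu/4 .
$$
We now use the lower potential estimate of Kilpel\"ainen and Mal\'y \cite{KM}: if $u\ge0$ and $-\Delta_pu=f\ge0$ in $B(x,3R)$, then
$$
u(x)\ge c\int_0^R\Big(s^{p-N}\int_{B(x,s)}f\Big)^{\frac1{p-1}}\frac{ds}s .
$$
With $R=4\varrho$, it gives $u\ge c(\mu\varrho^{p-N})^{1/(p-1)}=c/\mu$ on $B_\varrho$. Since $\varrho^N=\mu^{p^*}$ and $\mu^{\delta\varrho^\alpha}\to1$,
$$
\int_{\{u>\Lambda\}}|x|^\alpha u^q\ge c\varrho^{N+\alpha}\mu^{-p^*+\delta\varrho^\alpha}\ge c\varrho^\alpha .
$$
As $\alpha<N/p$ and $\varrho\to0$, this contradicts \eqref{moment}.
\end{proof}

For example, take $-\Delta u=u^{5-\delta\varsigma(x)}$ in the unit ball of $\R^3$, with $\delta$ small. If $\varsigma$ is the squared distance to a point, segment or disc containing the origin, there is no positive solution. If $\varsigma\ge0$ is smooth and its zero set is any smooth closed curve or closed surface in the ball, there is one.

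\begin{remark}\label{sign}
For $2\le p<\sqrt N$, case (b) allows $q=p^*-\delta|x|^2$. For this exponent, \cite[Theorem 1.3]{FBSS2} asserts that a nontrivial solution exists (we refer to the arXiv version). The discrepancy comes from the last step of the proof given there, where the condition $\tilde f_1(1)<0$ is rewritten in terms of $\Delta p(0)$ and $\Delta q(0)$ with the inequality reversed. For constant $p$, that condition requires $\Delta q(0)>0$, which cannot hold at a maximum of $q$.
\end{remark}

\end{document}
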